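\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\S{\Sigma}
\def\p{\partial}
\def\e{\epsilon}
\def\m{\mathfrak{m}}
\def\C{\mathcal{C}}
\def\bm{\overline m}
\def\bQ{\overline Q}
\def\bE{\overline E}
\def\bP{\overline\Phi}
\def\tg{\widetilde g}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Sharp charged quasi-local Penrose inequalities]{Sharp quasi-local Penrose inequalities with electric charge for convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and McCormick proved charged quasi-local Penrose inequalities for compact manifolds whose boundary embeds in a Reissner--Nordstr\"om manifold. They require quantitative convexity conditions, and either a sign or a penalty for the difference between the physical and reference electric fluxes. We prove a sharp inequality for every strictly convex star-shaped surface in a sub-extremal Reissner--Nordstr\"om manifold. The difference of the fluxes enters linearly, weighted by the electrostatic potential, and the topology is unrestricted. Without charge, this removes the Ricci curvature hypothesis from the three-dimensional theorem of Lu and Miao. We also prove the charged Penrose inequality with corners under an energy condition with the optimal constant, and show that the ordinary Brown--York mass satisfies it.
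\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality of Huisken--Ilmanen \cite{HI} and Bray \cite{Bray} states that $\m_{ADM}\ge r_H/2$, where $r_H=(|\S_H|/4\pi)^{1/2}$ is the area radius of the outermost minimal surface $\S_H$. For Einstein--Maxwell data of charge $Q$ with $|Q|\le r_H$, it improves to
\begin{equation}\label{cpi}
\m_{ADM}\ge\frac12\Big(r_H+\frac{Q^2}{r_H}\Big).
\end{equation}
This follows from \cite{Jang,HI} for one black hole, and is due to Khuri, Weinstein and Yamada \cite{KWY} for several. Charged matter is treated in \cite{KWYext,Mc}. The recent preprints \cite{O1,O2} address the spacetime version for source-free fields.

Quasi-local analogues go back to the work of Shi and Tam \cite{ST} on the Brown--York mass $\m_{BY}$, which is known to satisfy $\m_{BY}\ge r_H/2$ \cite{Miao09,MM}. Alaee, Khuri and Yau \cite{AKY} obtained bounds with a charge term, which carries a domain-dependent factor less than one. Lu and Miao \cite{LM} found a sharp inequality by using a Schwarzschild reference manifold, for convex surfaces with $\overline{\rm Ric}(\nu,\nu)\le0$, and Chen \cite{Chen} allowed other static references.

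The closest work to ours is that of Chen and McCormick \cite{CM}, who included the charge by using a Reissner--Nordstr\"om reference. Their conditions $(\dagger)$ and $(\dagger\dagger)$ require the reference surface to be far enough out and convex enough, and restrict the direction of its normal. They also either add the absolute difference of the physical and reference fluxes to the quasi-local mass, or assume that this difference has a sign and that the domain is a cylinder. Our goal is a sharp inequality without these restrictions.

It is convenient to regard \eqref{cpi} as a family of linear inequalities. For $c\in[0,1]$ put
\[
\mathcal P_c(Q,r_H)=cQ+\frac{1-c^2}{2}\,r_H .
\]
The maximum over $c$ is the right-hand side of \eqref{cpi} if $0\le Q\le r_H$, and is $Q$ if $Q\ge r_H$.

\begin{definition}
A \emph{horizon} is a closed minimal boundary $\S_H$, possibly disconnected, whose area is at most that of every surface enclosing it. A \emph{charged domain} $(\Omega,g,E)$ is a compact $3$-manifold with a vector field $E$, whose boundary is the disjoint union of a horizon $\S_H$ and a connected surface $\S$.
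\end{definition}

We write $H$ for mean curvature, $\Phi=E\cdot\nu$ for the flux, and $f^\pm=\max(\pm f,0)$. Our first result allows corners, which are defined in Section \ref{S-setup}.

\begin{thm}\label{thm-corners}
Let $(M,g,E)$, possibly with corners, be one of the following:
\begin{itemize}
\item an asymptotically flat manifold bounded by a horizon, with $\m=\m_{ADM}$ and $Q$ the charge at infinity;
\item a charged domain in which $\S$ has positive Gauss and mean curvatures, with $\m=\m_{BY}(\S)$ and $Q=Q(\S)$.
\end{itemize}
Let $c\in[0,1]$.
\begin{enumerate}[\rm(a)]
\item If $R\ge2|E|^2+4c(\Div E)^+$, and $H_--H_+\ge2c(\Phi_+-\Phi_-)^+$ at the corners, then $\m\ge\mathcal P_c(Q,r_H)$.
\item If $R\ge2|E|^2$ and $\Div E\ge0$, and $H_-\ge H_+$ and $\Phi_+\ge\Phi_-$ at the corners, then $\m\ge\mathcal P_c(Q(\S_H),r_H)$.
\end{enumerate}
\end{thm}

This lowers the constant in the hypotheses of \cite[Theorem 1.1]{CM} by the factor $|Q|/r_H$, which is optimal (Remark \ref{rem-opt}). It removes the topological assumption from \cite[Theorems 1.2 and 1.3]{CM}. It also shows that \eqref{cpi} holds for the Brown--York mass with the full charge term.

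For the main theorem, consider the Reissner--Nordstr\"om manifold
\[
\overline g=V^{-2}dr^2+r^2g_{S^2},\qquad V=\Big(1-\frac{2\bm}r+\frac{\bQ^2}{r^2}\Big)^{1/2},\qquad \bE=\frac{\bQ}{r^2}V\p_r,
\]
with $\bQ\ge0$. If $\bm\ge\bQ$ we work in $r>r_+$, where $r_\pm=\bm\pm(\bm^2-\bQ^2)^{1/2}$. If $\bm=0$ we work in $r>0$. A \emph{convex surface} is a smooth radial graph $\S_0$ over $S^2$ with principal curvatures $\kappa_1,\kappa_2>0$. We write $H_o$ for its mean curvature, and $\bP$ and $\bE^T$ for the normal and tangential parts of $\bE$. Functions on $\S_0$ are transferred to $\S$ by the given isometry.

\begin{thm}\label{thm-main}
Let $(\Omega,g,E)$ be a charged domain with $R\ge2|E|^2+4(\Div E)^+$, and with $H>2\Phi^-$ on $\S$. Suppose $\S$ is isometric to a convex surface in a Reissner--Nordstr\"om manifold with $\bm>\bQ\ge0$. Then
\begin{equation}\label{main}
\frac1{8\pi}\int_\S V(H_o-H)+\frac1{4\pi}\int_\S\Big(\frac{\bQ}{r_+}-\frac{\bQ}{r}\Big)(\bP-\Phi)\ \ge\ \frac12\Big(1-\frac{\bQ^2}{r_+^2}\Big)(r_H-r_+).
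\end{equation}
Equality holds when $\Omega$ is the region between $\{r=r_+\}$ and that surface.
\end{thm}

When $\Phi\ge0$, the boundary hypothesis is just $H>0$. With $E=0$ and $\bQ=0$ we obtain the three-dimensional inequality of \cite[Theorem 1.1]{LM} without the Ricci hypothesis. That hypothesis confines $\nu$ to within $\arccos(1/\sqrt3)$ of the radial direction, and so excludes, for example, large elongated ellipsoids.

The coefficients in \eqref{main} are those of the first law of black hole mechanics (compare \cite{BBWY}), and they are forced. To see this, fill a coordinate sphere by Reissner--Nordstr\"om domains with parameters $(r_H,Q)$ near $(r_+,\bQ)$. The difference of the two sides has an interior minimum, equal to zero, at $(r_+,\bQ)$. Changing the coefficient of $\bP-\Phi$ or of $r_H-r_+$ would make it change sign there.

Under one pointwise condition on the reference surface, we can treat all values of $c$. For $c\in(0,1]$ set
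\[
k=\frac{1-c^2}{2c},\qquad U_c=\sqrt{V^2+k^2}-k,
\]
and set $U_0=0$. Note that $0\le U_c\le V$.

\begin{thm}\label{thm-allc}
Let $(\Omega,g,E)$ be a charged domain with $R\ge2|E|^2+4(\Div E)^+$. Suppose $\S$ is isometric to a convex surface in a Reissner--Nordstr\"om manifold with $\bm\ge\bQ$ or $\bm=0$, on which
\begin{equation}\label{cond}
B:=\kappa_1\kappa_2+H_o\,\frac{\p_\nu V}{V}>|\bE^T|^2 .
\end{equation}
If $H>2(\bP-\Phi)^+$, then for every $c\in[0,1]$,
\begin{equation}\label{allc}
\bm+\frac1{8\pi}\int_\S\big(V(H_o-H)+2U_c(\bP-\Phi)\big)\ \ge\ \mathcal P_c(\bQ,r_H).
\end{equation}
\end{thm}

The conditions $(\dagger)$ and $(\dagger\dagger)$ are designed to guarantee convexity, \eqref{cond}, and a further inequality on every leaf of a foliation. Taking $c=\bQ/r_H$ therefore gives \cite[Theorems 1.4 and 1.5]{CM} with weaker hypotheses and a smaller left-hand side. (In the latter theorem, $\bQ\le r_H$ by the area--charge inequality.) For \cite[Theorem 1.6]{CM}, see Remark \ref{rem-C}.

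When $c=\bQ/r_+$ we have $U_c=\bQ/r_+-\bQ/r$ and $\bm=\mathcal P_c(\bQ,r_+)$, so \eqref{allc} becomes \eqref{main}. We do not know whether \eqref{cond} can be dropped for the other values of $c$, or whether $H>0$ always suffices in Theorem \ref{thm-main}. We also do not classify the cases of equality.

The proofs reduce to the uncharged Penrose inequality by a conformal change. The model is the Harrison transformation \cite{Har}: the metric $(1-r_-/r)^2\,\overline g$ is Schwarzschild. A one-parameter conformal reduction that trades charge for mass, with a lower barrier on the conformal factor, also appears in \cite{O2} for source-free fields; we use no result from \cite{O1,O2}. The extensions follow \cite{Bar,ST,LM,Chen,CM}, with two new ingredients. The static potential is used as a barrier for the lapse, which replaces the curvature conditions on the leaves. The extension is also made to depend on the conformal factor through a fixed point argument, which produces the exact flux term.

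Section \ref{S-setup} fixes notation and states the results we quote. Theorem \ref{thm-corners} is proved in Section \ref{S-corners}. The extensions are constructed in Section \ref{S-ext}, and Theorems \ref{thm-main} and \ref{thm-allc} are proved in Section \ref{S-proof}.

\section{Setup and background}\label{S-setup}

All $3$-manifolds are connected and oriented. The normal $\nu$ points into the manifold on its inner boundary and out of it on $\S$, and $H=\Div\nu$. The charge of a surface $\Gamma$ is $Q(\Gamma)=\frac1{4\pi}\int_\Gamma\Phi$.

\emph{Corners} are finitely many disjoint closed two-sided interior surfaces such that $g$ and $E$ are smooth up to them from each side, and both sides induce the same metric. We write $[f]=f_+-f_-$, where $\nu$ points into the $+$ side. \emph{Asymptotically flat} means that there is one end, on which $g-\delta=O_3(|x|^{-p})$ and $E=O(|x|^{-1-p})$ for some $p>1/2$, and that $R$ and $\Div E$ are integrable.

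A conformal factor will always be written as $w=\varphi^2=e^\ell$. The metric $g'=w^2g$ satisfies
\begin{equation}\label{conf}
\begin{gathered}
w^2R'=R-4\Delta\ell-2|\nabla\ell|^2,\qquad wH'=H+2\p_\nu\ell,\\
\m_{ADM}(g')=w(\infty)\Big(\m_{ADM}(g)-\frac1{4\pi}\int_{S_\infty}\p_\nu\ell\Big),
\end{gathered}
\end{equation}
where $\int_{S_\infty}$ is the limit over large coordinate spheres. On a manifold with inner boundary $\S_*$, define
\begin{gather*}
d\mathcal R=R\,dv-2[H]\,d\sigma|_{\rm corners}-2H\,d\sigma|_{\S_*},\\
\mathcal Q(\varphi,y)=8\int\langle\nabla\varphi,\nabla y\rangle+\int\varphi y\,d\mathcal R .
\end{gather*}
For $y$ of compact support that vanishes on any outer boundary, integration by parts gives
\begin{equation}\label{weak}
\mathcal Q(\varphi,y)=\int w^2R'\varphi y-2\int_{\rm corners}[wH']\varphi y-2\int_{\S_*}wH'\varphi y .
\end{equation}

\begin{thm}[\cite{Bray,Miao02}]\label{thm-RPI}
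Let $(M,g)$ be asymptotically flat with $R\ge0$, with $[H]\le0$ at its corners, and with $H\le0$ on its compact boundary. If $A$ is the infimum of the areas of surfaces enclosing $\p M$, then $\m_{ADM}\ge(A/16\pi)^{1/2}$.
\end{thm}

In the smooth case this is Bray's theorem, since the outermost minimal surface encloses $\p M$. In general, Miao's smoothing followed by a conformal change with Neumann boundary condition gives smooth metrics that satisfy the hypotheses. They converge uniformly to $g$ and their masses converge to that of $g$, so the inequality passes to the limit (see also \cite{Miao09} and \cite[Proposition 3.1]{MM}).

\begin{thm}[\cite{Bar,ST}]\label{thm-ST}
Let $\Gamma\subset\mathbb R^3$ be closed and strictly convex, with mean curvature $H_\Gamma$ and parallel surfaces $(\Gamma,\sigma_s)$. Let $H_+>0$ be a smooth function on $\Gamma$. There is a unique scalar-flat, asymptotically flat metric $v^2ds^2+\sigma_s$ on the exterior of $\Gamma$ with boundary mean curvature $H_+$. Its mass is at most $\frac1{8\pi}\int_\Gamma(H_\Gamma-H_+)$, and $\min(1,\min_\Gamma v)\le v\le\max(1,\max_\Gamma v)$.
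\end{thm}

The integral in this theorem is, by definition, the Brown--York mass of a surface isometric to $\Gamma$ with mean curvature $H_+$.

\begin{remark}\label{rem-area}
We will attach collars inside $\S_H$ that are foliated by surfaces with $H\le0$, and regions outside $\S$ that are foliated by surfaces with $H>0$. Apply the divergence theorem to the unit normal of these foliations. It shows that the area bounding a region does not increase when we add the inner collars to the region, or discard its part outside $\S$. Hence the least enclosing area remains $|\S_H|$.
\end{remark}

Finally, the reference manifold satisfies $\overline R=2|\bE|^2$, $\overline\Delta V=|\bE|^2V$, and $\overline\nabla^2V=V(\overline{\rm Ric}+2\bE\otimes\bE-|\bE|^2\overline g)$. On any surface $\Gamma$ in it, with Gauss curvature $K$, we therefore have
\begin{align*}
\Delta_\Gamma V&=V\big(2|\bE^T|^2-\overline{\rm Ric}(\nu,\nu)\big)-H_o\p_\nu V,\\
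K&=\kappa_1\kappa_2+|\bE|^2-\overline{\rm Ric}(\nu,\nu).
\end{align*}
With $B$ as in \eqref{cond}, these combine to give
\begin{equation}\label{static}
KV-\Delta_\Gamma V=V\big(B+\bP^2-|\bE^T|^2\big).
\end{equation}

\section{The charged Penrose inequality with corners}\label{S-corners}

The hypotheses of all three theorems are preserved when $E$ is replaced by $\vartheta E$ with $\vartheta<1$ close to $1$, and the conclusions pass to the limit $\vartheta\to1$. So we assume from now on that $R\ge2\vartheta^{-2}|E|^2$ for some $\vartheta<1$.

We first continue the data behind the horizon, using an eigenfunction as lapse in the manner of \cite{MS,ACC}.

\begin{lemma}\label{lem-collar}
One can attach collars to $\S_H$, foliated by surfaces with $H\le0$, with the following properties. On the collars, $R\ge2|E|^2$ and $\Div E=0$. Both $H$ and $\Phi$ are continuous across $\S_H$. The new inner boundary $\S_*$ satisfies $H\le-2|\Phi|$.
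\end{lemma}

\begin{proof}
We attach nothing to components on which $\Phi\equiv0$. Let $(\Gamma,\sigma)$ be another component. Let $N>0$ be the first eigenfunction of $-\Delta_\Gamma+K-\Phi^2$, with eigenvalue $\mu_1$. A horizon is stable, so by the Gauss equation
\[
\int_\Gamma|\nabla N|^2+KN^2\ge\frac12\int_\Gamma RN^2\ge\vartheta^{-2}\int_\Gamma\Phi^2N^2 .
\]
Thus $\mu_1>0$. On $[-L,0]\times\Gamma$ take the metric $N^2ds^2+b^2\sigma$, where $b=(1+\delta^2s^2)^{1/2}$, and the divergence-free field $E=\Phi b^{-2}N^{-1}\p_s$. Since $2bb''+b'^2\le3\delta^2$, for small $\delta$ we have
\[
R=2b^{-2}\big(\Phi^2+\mu_1-N^{-2}(2bb''+b'^2)\big)\ge2|E|^2 .
\]
The slices have $H=2b'/(Nb)\le0$, with equality at $s=0$. At $s=-L$ we have $H\sim-2/(NL)$, while the flux is $O(L^{-2})$. It remains to take $L$ large.
\end{proof}

Fix $c\in(0,1)$ and put $w_0=1-c^2$. For $w\ge w_0$ define
\begin{equation}\label{Sdef}
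S=\frac{\sqrt{w(w-w_0)}}{c},\qquad \chi=\frac{w-w_0}{c}.
\end{equation}
Then $\chi=\sqrt{S^2+k^2}-k$ and $\chi/S=(1-w_0/w)^{1/2}$. At $w=1$ we have $(S,\chi)=(1,c)$. Let a dot denote $d/d\ell$. From $\dot\chi=\chi+2k$ and $S^2=\chi(\chi+2k)$ we get
\begin{equation}\label{Sid}
S(2\dot S-S)=\dot\chi^2,\qquad S(\dot S-S)=k\dot\chi .
\end{equation}

Suppose that $4\Delta\ell+2|\nabla\ell|^2=R$. For any $C^1$ functions $S,\chi$ of $\ell$ with $2\dot S>S$, we have
\begin{equation}\label{div}
\begin{split}
\Div(S\nabla\ell-\chi E)&=\frac{SR}4-\chi\Div E+\frac{2\dot S-S}2|\nabla\ell|^2-\dot\chi\langle\nabla\ell,E\rangle\\
&\ge\frac{SR}4-\chi\Div E-\frac{\dot\chi^2}{2(2\dot S-S)}|E|^2 .
\end{split}
\end{equation}
For the functions \eqref{Sdef}, the last line equals $\frac S4(R-2|E|^2)-\chi\Div E$.

\begin{proof}[Proof of Theorem \ref{thm-corners}]
The case $c=0$ follows from Theorems \ref{thm-RPI} and \ref{thm-ST}, and the case $c=1$ follows by letting $c\uparrow1$. So let $0<c<1$, and attach the collars of Lemma \ref{lem-collar}. Then $\mathcal R$ is a finite nonnegative measure.

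Put $a=\sqrt{w_0}$ and fix $\e\in(0,a)$. Let $\zeta$ be a smooth nondecreasing function, equal to $0$ below $a-\e$ and to $1$ above $a$, and let $G(x)=\int_0^x s\,\zeta(s)\,ds$. Minimize
\[
4\int|\nabla\varphi|^2+\int G(\varphi)\,d\mathcal R
\]
among functions equal to $1$ at infinity, respectively on $\S$. Truncation to $[a-\e,1]$ does not increase this functional, so there is a minimizer with values in that interval. By elliptic regularity it is smooth up to the boundary and up to each side of the corners. In the noncompact case, the usual weighted estimates show that $g'=\varphi^4g$ is asymptotically flat. The Euler--Lagrange equations are
\[
w^2R'=(1-\zeta(\varphi))R,\qquad [wH']=(1-\zeta(\varphi))[H],
\]
together with $wH'=(1-\zeta(\varphi))H$ on $\S_*$.

In the compact case $\p_\nu\ell\ge0$ on $\S$. Hence $H'>0$ there, and we can attach the extension of Theorem \ref{thm-ST} with $H_+=H'$. In both cases, Theorem \ref{thm-RPI}, Remark \ref{rem-area} and \eqref{conf} give
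\begin{equation}\label{red}
\m-\frac1{4\pi}\int\p_\nu\ell\ \ge\ \frac{(a-\e)^2}2\,r_H,
\end{equation}
where the integral is over $S_\infty$ or $\S$.

On $\{w>w_0\}$ let $X=S\nabla\ell-\chi E$. On this set $\zeta(\varphi)=1$, and $\chi\le cS$ because $w\le1$. In case (a), \eqref{div} gives $\Div X\ge0$. We also have
\[
[X\cdot\nu]=-\tfrac12S[H]-\chi[\Phi]\ge0
\]
at the corners, and $X\cdot\nu=-\frac12SH-\chi\Phi\ge0$ on $\S_*$.

Apply the divergence theorem to $\min(1,(w-w_0)^+/\delta)\,X$. The derivative of the cutoff contributes at least $-c^{-1}|E||\nabla w|$ on $\{w_0<w<w_0+\delta\}$ and nothing elsewhere. The integral of this lower bound tends to zero with $\delta$. So the outer flux of $X$ is nonnegative, that is, $\int\p_\nu\ell\ge4\pi cQ$.

In case (b), add $cE$ to the cut-off field. Since $\chi\le c$, the terms containing $\Div E$ and $[\Phi]$ are now nonnegative. The same argument gives $\int\p_\nu\ell\ge4\pi c\,Q(\S_*)=4\pi c\,Q(\S_H)$. Insert these bounds in \eqref{red} and let $\e\to0$.
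\end{proof}

\begin{remark}\label{rem-opt}
In the hypotheses of (a), $c$ cannot be replaced by any $c'\in[0,c)$. Put $Q=cr_H$, and take the Reissner--Nordstr\"om manifold with horizon radius $r_H$ and charge $Q_H<Q$. Join it along a coordinate sphere to one of charge $Q$, so that $H_--H_+=2c'(\Phi_+-\Phi_-)$. As the sphere tends to infinity, the total mass tends to
\[
\mathcal P_c(Q,r_H)+\Big(c'-\frac{Q+Q_H}{2r_H}\Big)(Q-Q_H).
\]
This is less than $\mathcal P_c(Q,r_H)$ when $Q_H$ is close to $Q$.
\end{remark}

\section{Asymptotically flat extensions}\label{S-ext}

By continuity, it suffices to prove Theorem \ref{thm-allc} for $0<c<1$. When $\bQ=0$, condition \eqref{cond} is automatic, and Theorem \ref{thm-main} is the case $c=0$ of Theorem \ref{thm-allc}. We must therefore prove \eqref{allc} in two cases:
\begin{enumerate}[A.]
\item the hypotheses of Theorem \ref{thm-main} hold, $\bQ>0$ and $c=\bQ/r_+$;
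\item the hypotheses of Theorem \ref{thm-allc} hold and $0<c<1$.
\end{enumerate}
We write $U=U_c$.

\begin{lemma}\label{lem-fol}
For all large $r_1$, the region $\C$ between $\S_0$ and $\S_1=\{r=r_1\}$ is smoothly foliated by radial graphs $\S_t$, $0\le t\le1$, with $H_o>0$ and $B>0$. In Case B, every leaf satisfies \eqref{cond}.
\end{lemma}

\begin{proof}
Let $\theta$ be the angle between $\nu$ and $\p_r$, and let $\kappa_0=\p_\nu V/V=V'\cos\theta$. We will choose a radial coordinate $\xi\sim1/r$ such that, if $\S_0$ is the graph of $\xi_0:S^2\to\mathbb R$, then
\begin{enumerate}[(i)]
\item $\nabla^2\xi_0+\xi_0g_{S^2}>0$, which means that the Euclidean radial graph of $1/\xi_0$ is strictly convex;
\item the graphs of $e^{-s}\xi_0$, $s\ge0$, have the required properties.
\end{enumerate}
Given this, take the graphs of $e^{-s}\big((1-\omega(s))\xi_0+\omega(s)\min\xi_0\big)$, where $\omega$ increases smoothly from $0$ to $1$ on $[s_0,s_0+1]$. They move strictly outwards and are eventually coordinate spheres. For $s\ge s_0$ they are large dilates of a compact family of strictly convex Euclidean surfaces. If $s_0$ is large, $\kappa_1$ and $\kappa_2$ are then comparable to $1/r$, while $\kappa_0$ and $|\bE|$ are $O(r^{-2})$. So these leaves satisfy $H_o>0$ and \eqref{cond}.

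\emph{Suppose $\bm\ge\bQ$.} Let $\xi=1/\rho$, where $\rho$ is the isotropic radius, so that $\overline g=(r/\rho)^2\delta$ and $d\rho/\rho=dr/(rV)$. If $\kappa_i^e$ are the Euclidean principal curvatures, then
\[
x_i:=r\kappa_i=\rho\kappa_i^e+(V-1)\cos\theta .
\]
Since $V\le1$, this gives (i). Under dilation, $\rho\kappa_i^e$ and $\theta$ are constant along each ray, so $\p_rx_i=V'\cos\theta\ge0$. Thus the dilates are convex, and they have $B>0$.

It remains to show that \eqref{cond} is preserved when $\bQ>0$. The field $rV\p_r$ has covariant derivative $V\,{\rm Id}$. So the gradient on $\S_0$ of $r\cos\theta=\langle rV\p_r,\nu\rangle$ is the shape operator applied to $(rV\p_r)^T$. By convexity, the minimum of $r\cos\theta$ occurs where $\theta=0$. Hence $r\cos\theta\ge r_+$ on $\S_0$ and on its dilates. With $y=r/r_+$, this reads $\tan^2\theta\le y^2-1$.

Put $n=\bm r-\bQ^2$. Then $V'=n/(r^3V)$ and
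\[
r_-(r-r_+)\le n\le r_+(r-r_-).
\]
Condition \eqref{cond} says that
\[
r^2x_1x_2+I>\bQ^2\sin^2\theta,\qquad I:=(x_1+x_2)\,n\cos\theta/V>0 .
\]
Along a ray, the first term is strictly increasing and the right-hand side is constant. So it suffices to show that $\p_rI\ge0$ wherever $I\le\bQ^2\sin^2\theta$. We have
\[
\frac{\bm}n\ge\frac1r=\frac{V'}V\,\frac{(r-r_+)(r-r_-)}n\ge\frac{V'}V(y-1),
\]
and therefore
\[
\p_rI=\frac{V'}V(2n\cos^2\theta-I)+\frac{\bm}nI\ge\frac{V'}V\big(2n\cos^2\theta-(2-y)I\big).
\]
If $I\le\bQ^2\sin^2\theta$, then $I\le r_+r_-(y^2-1)\cos^2\theta$. Since $(2-y)(y+1)\le2$, it follows that $(2-y)I\le2r_-(r-r_+)\cos^2\theta\le2n\cos^2\theta$, as required.

\emph{Suppose $\bm=0<\bQ$.} Scale so that $\bQ=1$, and put $r=\cot\xi$. Then $V=\sec\xi$ and $V^2\overline g=dr^2+(1+r^2)g_{S^2}$. In this conformal metric, the graph of a function $\xi$ has principal curvatures $(\kappa_i+\kappa_0)/V$ and second fundamental form $\cos\theta\,\sin^{-2}\xi\;D(\xi)$, where
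\[
D(\xi)=\nabla^2\xi+\sin\xi\cos\xi\;g_{S^2},\qquad \tan\theta=|\nabla\xi|/\sin\xi .
\]
Taking determinants gives $B+\kappa_0^2=V^2\cos^4\theta\det D(\xi)$. Also $\kappa_0=-V\sin^2\xi\tan\xi\cos\theta$ and $|\bE^T|=\tan^2\xi\sin\theta$. So \eqref{cond} is equivalent to
\[
\det D(\xi)>(\sin^2\xi+|\nabla\xi|^2)(\sin^2\xi\tan^2\xi+\sec^2\xi\,|\nabla\xi|^2).
\]
In particular $D(\xi_0)$ is definite, and it is positive at a minimum of $\xi_0$. Hence it is positive everywhere, which gives (i).

Let $0<b\le1$. Concavity of $\sin2\xi$ gives $D(b\xi_0)\ge bD(\xi_0)$. Since $\tan b\xi\le b\tan\xi$, the right-hand side above at $b\xi_0$ is at most $b^2$ times its value at $\xi_0$. Thus \eqref{cond} is preserved. Finally $\kappa_i>-\kappa_0>0$, which completes (ii).
\end{proof}

Fix $r_1$ and write $\overline g=f^2dt^2+\sigma_t$ on $\C$. We look for a metric $\tg=u^2f^2dt^2+\sigma_t$. Unbarred quantities on $\C$ now refer to $\tg$; in particular $H=H_o/u$. The exceptions are $H_o$ and $B$, which still refer to $\overline g$. Define a function $\lambda$ and a vector field $F$ on $\C$ by
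\[
\text{Case A: }\ \lambda=\log(U+k),\ F=0;\qquad\quad\text{Case B: }\ \lambda=0,\ F=\bE/u .
\]
Put $W=\nabla\lambda$, and write $F_\nu$, $W_\nu$ for normal components.

The field $F$ in Case B is that of \cite{CM}. It is divergence-free, and satisfies $F_\nu=\bP$ and $|F|^2=\bP^2+u^{-2}|\bE^T|^2$. In Case A we have $\overline\nabla U=V\bE$ and $(U+k)^2=V^2+k^2$, so
\begin{equation}\label{lam}
\overline\nabla V=(U+k)\bE,\qquad\overline\nabla\lambda=\frac{V}{U+k}\bE,\qquad dV=\Big(V+\frac{k^2}V\Big)d\lambda .
\end{equation}
Given a smooth function $q\ge0$ on $\C$, we prescribe
\begin{equation}\label{presc}
R(\tg)=2|F|^2+4\Div W+(2-4q)|W|^2 .
\end{equation}
We also set
\[
J=V(H+2W_\nu)+2UF_\nu,\qquad\overline J=VH_o+2U\bP,\qquad\mathcal M(t)=\int_{\S_t}(\overline J-J).
\]

\begin{prop}\label{prop-ext}
For any smooth initial value $u>0$ on $\S_0$, equation \eqref{presc} has a unique smooth positive solution on $\C$, which depends continuously on the data. The functions $u$ and $1/u$ are bounded in terms of their initial suprema and, in Case A, of $\sup q$. Moreover
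\begin{equation}\label{mono}
\mathcal M(0)-\mathcal M(1)\ge\int_\C\Big(\frac{k^2}V+2qV\Big)|W|^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $N=uf$. Let $\nabla_t,\Div_t,\Delta_t$ be the operators of $\S_t$, and let $A$ be its second fundamental form. The Gauss and Riccati equations give
\begin{equation}\label{ric}
\p_tH=KN-\Delta_tN-\tfrac12N\big(R(\tg)+H^2+|A|^2\big).
\end{equation}
Here $NH=fH_o$ and $NA$ do not depend on $u$. Also
\[
N\Div W=\p_t(\p_t\lambda/N)+H\p_t\lambda+\Div_t(N\nabla_t\lambda).
\]
Hence \eqref{presc} takes the form
\[
(fH_o+2\p_t\lambda)\,N^{-2}\p_tN=-LN+b/N,
\]
where $b$ is independent of $N$ and bounded in terms of $\sup q$, and
\[
LN=-\Div_t(\nabla_tN+2N\nabla_t\lambda)+\big(K-F_\nu^2-(1-2q)|\nabla_t\lambda|^2\big)N .
\]
The equation is parabolic, because $H_o>0$ and $\p_t\lambda\ge0$.

Let $N_0=Ve^{-2\lambda}$. By \eqref{static} and \eqref{lam},
\[
\frac{LN_0}{N_0}=\begin{cases}B+|\bE|^2-(1-2q)|\nabla_t\lambda|^2&\text{in Case A},\\ B-|\bE^T|^2&\text{in Case B}.\end{cases}
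\]
Both expressions are positive, since $|\nabla_t\lambda|\le|\bE^T|$. So $y=N/N_0$ satisfies $\p_ty\le Cy$ at a spatial maximum and $\p_ty\ge-C(y+y^3)$ at a spatial minimum. This gives the two-sided bounds. The equation is then uniformly parabolic. The Krylov--Safonov and Schauder estimates give existence on $[0,1]$, and uniqueness and continuous dependence follow as usual (compare \cite{Bar,ST}).

Next, \eqref{ric} and \eqref{static} give
\[
\frac d{dt}\int_{\S_t}VH=\int_{\S_t}fV\Big(\frac Bu+u\big(B+\bP^2-|\bE^T|^2\big)-\frac u2R(\tg)\Big).
\]
The same formula for $\overline g$ reads $\frac d{dt}\int VH_o=2\int fV(B-|\bE^T|^2)$. In Case B we recover the monotonicity formula of \cite{LM,Chen},
\[
-\mathcal M'(t)=\int_{\S_t}fV\,(B-|\bE^T|^2)\,\frac{(u-1)^2}u\ge0 .
\]
In Case A we use in addition
\begin{gather*}
\frac d{dt}\int_{\S_t}U\bP=\int_{\S_t}fV|\bE|^2,\qquad
\frac d{dt}\int_{\S_t}VW_\nu=\int_{\S_t}N\big(V\Div W+\langle\nabla V,W\rangle\big),\\
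N\langle\nabla V,W\rangle=fV\Big(\frac{\bP^2}u+u|\bE^T|^2\Big)=N\Big(V+\frac{k^2}V\Big)|W|^2,
\end{gather*}
where the last line follows from \eqref{lam}. The term $N\langle\nabla V,W\rangle$ occurs twice in $-\mathcal M'$, and we use each of its two expressions once. The terms with $\Div W$ cancel, leaving
\[
-\mathcal M'(t)=\int_{\S_t}fV(B+\bP^2)\frac{(u-1)^2}u+\int_{\S_t}N\Big(\frac{k^2}V+2qV\Big)|W|^2 .
\]
Integrating in $t$ proves \eqref{mono}.
\end{proof}

We now assemble the extension. Let $\widehat\Omega$ be $\Omega$ together with the collars of Lemma \ref{lem-collar}, and let
\[
M=\widehat\Omega\cup\C\cup\{r\ge r_1\}.
\]
On $\widehat\Omega$ put $\tg=g$, $F=E$ and $W=0$. On the end put $F=W=0$. Given smooth functions $q\ge0$ on $\C$ and $\tau:\S_0\cup\S_1\to[0,1]$, we impose the junction condition
\begin{equation}\label{junction}
[H+2W_\nu]+2\tau[F_\nu]=0\qquad\text{on }\S_0\cup\S_1 .
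\end{equation}

On $\S_0$ this prescribes
\[
u=\frac{H_o+2V\bP/(U+k)}{H+2\tau\Phi}\ \text{ in Case A},\qquad u=\frac{H_o}{H-2\tau(\bP-\Phi)}\ \text{ in Case B},
\]
where $H$ and $\Phi$ are the data of $\Omega$. By the boundary hypotheses of the two theorems, these values lie between positive constants independent of $\tau$. Proposition \ref{prop-ext} then defines $\tg$ on $\C$.

On $\S_1$, condition \eqref{junction} prescribes $H_+=(H+2W_\nu+2\tau F_\nu)_->0$, and Theorem \ref{thm-ST} defines $\tg$ on the end. For a fixed bound on $q$, all the metrics $\tg$ obtained in this way are uniformly equivalent, and $F$ and $W$ are uniformly bounded.

\section{The quasi-local inequalities}\label{S-proof}

The metric $\tg$ need not satisfy any energy condition. We will choose $q$ and $\tau$ to match a conformal factor $w$ for which $w^2\tg$ satisfies the hypotheses of Theorem \ref{thm-RPI}. Below, constants $C$ may depend on $c$, $r_1$ and the given data. Constants $C_\e$ may also depend on a small parameter $\e>0$, which we take less than the minimum over $\C$ of $k$, $V$ and $k^2/V$.

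We first remove the singularity of $S$ at $w_0$. Below the value of $w$ at which $S=\e$, replace $S(w)$ by its tangent line there. Keep $\chi=(w-w_0)/c$ for all $w>0$. Then $S$ is $C^1$ and increasing. On $\{S\le\e\}$ the quantity $\dot S-S$ is a constant $d$, and $d\ge2k^2/\e$ by \eqref{Sid}. Consequently, for small $\e$,
\begin{equation}\label{small}
|w-w_0|\le C\e^2\quad\text{and}\quad2\dot S-S\ge k^2/\e\qquad\text{where }|S|\le\e .
\end{equation}

At each point of $\C$ define
\[
\widehat q(w)=\frac{k^2}{2V\max(S(w),\e)},\qquad\widehat\tau(w)=\frac{\chi(w)-U}{S(w)-V}.
\]
The point $(V,U)$ lies on the $C^1$ curve $w\mapsto(S,\chi)$, whose slope is in $(0,1)$. So $\widehat\tau$ is the slope of a chord; it extends continuously to $S=V$ and takes values in $(0,1)$. As $w\to\infty$ we have $S-\chi\to k$, so both $\widehat q$ and $1-\widehat\tau$ are $O(1/w)$.

The choice of $\widehat q$ ensures that
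\begin{equation}\label{key}
\frac{(\dot S-S)^2}{2\dot S-S}+2\widehat qS\le\frac{k^2}V+2\widehat qV\qquad\text{where }S\ge-\e .
\end{equation}
Indeed, for $S\ge\e$ both sides equal $k^2/S+k^2/V$, by \eqref{Sid}. For $|S|\le\e$, the quantity $2\widehat q\ge1$ does not depend on $S$. The left-hand side is then $d^2/(S+2d)+2\widehat qS$, which is increasing in $S$, while the right-hand side is constant.

Let $V_1,U_1$ be the values of $V,U$ on $\S_1$, and put $w_1=w_0+cU_1$. Then $S(w_1)=V_1$.

\begin{lemma}\label{lem-fixed}
For each $\eta\in(0,1)$ there are smooth $q$ and $\tau$, with $0\le q\le C_\e$ and $0\le\tau\le1$, and a continuous, piecewise smooth function $0<w\le C_\e$ on the corresponding $(M,\tg)$, tending to $w_1$ at infinity, such that:
\begin{enumerate}[\rm(i)]
\item $S(w)\ge-\e$, $\ |q-\widehat q(w)|\le\eta$, and $|\tau-\widehat\tau(w)|\le\eta$;
\item $R(\tg)-4\Delta\ell-2|\nabla\ell|^2=e_0+e_1$, where $e_0\ge0$ vanishes on $\{S(w)\ge0\}$, and $0\le e_1\le C_\e\eta$ vanishes outside $\C$;
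\item $H+2\p_\nu\ell$ vanishes on $\S_*$, is continuous across $\S_H$, and has a jump between $-C_\e\eta$ and $0$ across $\S_0$ and $\S_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi=\sqrt w>0$ consider
\[
\widehat z(\varphi)=\big(\widehat q,\ \varphi\widehat q,\ \widehat\tau,\ \varphi(1-\widehat\tau)\big).
\]
Its entries are nonnegative and bounded by a constant $Z_\e$, uniformly in $\varphi$. Let $\mathcal Z$ be the convex set of continuous quadruples $z=(q,\alpha,\tau,\beta)$ with values in $[0,Z_\e]$ and with $\tau\le1$. Here $q,\alpha$ are defined on $\C$, and $\tau,\beta$ on $\S_0\cup\S_1$. Each smooth $z\in\mathcal Z$ determines a metric $\tg$. All estimates below are uniform in such $z$ and in $\eta$.

\emph{Step 1: a coercive form.} Put $Y=F+W$. Integrating by parts, and using \eqref{presc} and \eqref{junction}, we find
\begin{equation}\label{split}
\mathcal Q(\varphi,y)=\mathcal Q_1(\varphi,y)-4\int_\C q|W|^2\varphi y-4\int_{\S_0\cup\S_1}(1-\tau)[F_\nu]\varphi y,
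\end{equation}
where
\begin{align*}
\mathcal Q_1(\varphi,y)={}&2\int_M\langle2\nabla\varphi-\varphi Y,\,2\nabla y-yY\rangle\\
&+\int_{\widehat\Omega}(R-2|E|^2-4\Div E)\varphi y-\int_{\S_*}(2H+4\Phi)\varphi y .
\end{align*}
The last two terms are nonnegative forms that do not depend on $z$.

Let $\mathcal H\subset L^6(M)$ be the completion, in the norm $\|\nabla y\|_{L^2}$, of the compactly supported Lipschitz functions, with no condition on $\S_*$. We claim that $\mathcal Q_1$ is uniformly coercive on $\mathcal H$. Otherwise there are $Y_j$ and $y_j$ with $\|dy_j\|_{L^2}=1$ and $\|2dy_j-y_jY_j^\flat\|_{L^2}\to0$. The $Y_j^\flat$ are uniformly bounded and supported in a fixed compact set. Along a subsequence, $Y_j^\flat$ converges weak-$*$, and $y_j$ converges weakly in $\mathcal H$ and strongly in $L^2_{loc}$ to some $y$. This limit vanishes on the end and satisfies $|dy|\le C_\e|y|$. By Gronwall's inequality and connectedness, $y\equiv0$. Then $y_jY_j^\flat\to0$ in $L^2$, so $dy_j\to0$, which is a contradiction.

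\emph{Step 2: a penalized problem.} Define $a_\e>0$ by $S(a_\e^2)=0$. Let $\Pi\ge0$ be smooth, convex and nonincreasing, with bounded derivative, and positive exactly on $(-\infty,a_\e)$. For $\Lambda\ge1$, minimizing a strictly convex coercive functional gives a unique $\varphi\in\sqrt{w_1}+\mathcal H$ such that, for all $y\in\mathcal H$,
\begin{equation}\label{pen}
\begin{split}
\mathcal Q_1(\varphi,y)={}&-\Lambda\int_M\Pi'(\varphi)y+4\int_\C(\alpha+\eta)|W|^2y\\
&+4\int_{\S_0\cup\S_1}\big(\beta[F_\nu]+\eta\,|[F_\nu]|\big)y .
\end{split}
\end{equation}
Comparison with the constant $\sqrt{w_1}>a_\e$ gives
\[
\|\nabla\varphi\|_{L^2}^2+\Lambda\int_M\Pi(\varphi)\le C_\e,
\]
independently of $\Lambda$. In particular $(a_\e-\varphi)^+\to0$ in $L^2_{loc}$ as $\Lambda\to\infty$.

Each surface integral in \eqref{pen} can be written as a volume integral with bounded coefficients, by the fundamental theorem of calculus in a collar. We may also reflect across $\S_*$. Since $-\Pi'\ge0$, the function $\varphi$ is then a supersolution of a uniformly elliptic equation in divergence form with uniformly bounded coefficients and data. By the local maximum principle \cite[Theorem 8.17]{GT}, on balls of small radius $\rho$,
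\[
\sup_{B_\rho}(a_\e-\varphi)\le C_\e\big(\rho^{-3/2}\|(a_\e-\varphi)^+\|_{L^2(B_{2\rho})}+\rho^{1/2}\big).
\]
On the end, $\varphi$ is superharmonic and tends to $\sqrt{w_1}$. Taking $\rho$ small and then $\Lambda$ large, we can therefore fix $\Lambda=\Lambda(\e)$ so that $\varphi>0$ and $S(\varphi^2)\ge-\e$ on $M$.

With $\Lambda$ fixed, the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds $\varphi$ in a H\"older norm by $C_\e$. For each smooth $z$, the function $\varphi$ is smooth up to the boundary and up to each side of the corners.

\emph{Step 3: an approximate fixed point.} For smooth $z\in\mathcal Z$ put $\mathcal T(z)=\widehat z(\varphi)\in\mathcal Z$. By Step 2, the range of $\mathcal T$ is precompact in the supremum norm. Given $\delta>0$, cover it by open $\delta$-balls centred at smooth elements $z_1,\dots,z_n\in\mathcal Z$.

The map $\mathcal T$ is continuous on the convex hull of the $z_i$. This follows from the continuous dependence of $\tg$ on compact sets, the uniform estimates, and uniqueness in \eqref{pen}. Apply Brouwer's theorem on this convex hull to
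\[
z\mapsto\frac{\sum_i(\delta-\|\mathcal Tz-z_i\|)^+z_i}{\sum_i(\delta-\|\mathcal Tz-z_i\|)^+}.
\]
We obtain a smooth $z$ with $\|z-\mathcal Tz\|\le\delta$. For small $\delta$ this gives (i), and also
\[
|\alpha-q\varphi|\le\eta,\qquad|\beta-(1-\tau)\varphi|\le\eta .
\]
By \eqref{split} and \eqref{pen}, $\mathcal Q(\varphi,\cdot)$ is then given by the density $-\Lambda\Pi'(\varphi)$, plus densities between $0$ and $C_\e\eta$ on $\C$ and on $\S_0\cup\S_1$. In view of \eqref{weak}, this proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-allc}]
Take $\tg$ and $w$ from Lemma \ref{lem-fixed}. Near infinity $\varphi$ is harmonic, so $w^2\tg$ is asymptotically flat. By (ii) and (iii), Theorem \ref{thm-RPI} applies to it. With Remark \ref{rem-area} and \eqref{small}, we get
\begin{equation}\label{lower}
w_1\Big(\m_{ADM}(\tg)-\frac1{4\pi}\int_{S_\infty}\p_\nu\ell\Big)\ge\frac{w_0-C\e^2}2\,r_H .
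\end{equation}
To bound the left-hand side from above, we apply the divergence theorem to
\[
X=S\,(\nabla\ell-W)-\chi F .
\]
The term $e_0$ contributes $-Se_0/4\ge0$ to $\Div X$. The term $e_1$, and the errors in (i) and (iii), contribute at most $C_\e\eta$ in total. We omit these terms from the pointwise computations that follow.

\emph{Away from $\C$, and on $\C$ in Case B.} Here $W=0$, and \eqref{div} applies with $F$ in place of $E$. Where $S\ge\e$, it gives $\Div X\ge0$, because $0\le\chi\le S$ and $R\ge2|F|^2+4(\Div F)^+$. Where $|S|\le\e$, \eqref{small} gives
\[
\Div X\ge-C\e\,(|R|+|\Div F|+|F|^2).
\]
The expression in parentheses vanishes on the end. Its integral is bounded independently of $\e$, since in Case B the bounds on $u$ do not involve $q$. Similarly, $X\cdot\nu=-\frac12SH-\chi\Phi\ge-C\e$ on $\S_*$, and $X\cdot\nu$ is continuous across $\S_H$.

\emph{On $\C$ in Case A.} Put $P=\nabla\ell-W$, so that $X=SP$. By \eqref{presc} and (ii),
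\[
\Div P=-\tfrac12|P|^2-\langle P,W\rangle-q|W|^2 .
\]
Completing the square and using \eqref{key}, we obtain
\begin{align*}
2\Div X&=(2\dot S-S)|P|^2+2(\dot S-S)\langle P,W\rangle-2qS|W|^2\\
&\ge-\Big(\frac{k^2}V+2qV\Big)|W|^2 .
\end{align*}
By \eqref{mono}, in both cases
\[
2\int_M\Div X\ge\mathcal M(1)-\mathcal M(0)-C\e-C_\e\eta .
\]

\emph{On $\S_0\cup\S_1$.} By (iii), $2[\p_\nu\ell-W_\nu]=-[H+2W_\nu]$. Hence, by \eqref{junction},
\begin{align*}
[\,2X\cdot\nu+J\,]&=-(S-V)[H+2W_\nu]-2(\chi-U)[F_\nu]\\
&=2(S-V)(\tau-\widehat\tau)[F_\nu].
\end{align*}
By (i), this is at most $C_\e\eta$ in absolute value.

The flux of $X$ at infinity is $V_1\int_{S_\infty}\p_\nu\ell$. Adding all the contributions gives
\begin{align*}
2V_1\int_{S_\infty}\p_\nu\ell+C\e+C_\e\eta&\ge\mathcal M(1)-\mathcal M(0)-\int_{\S_0\cup\S_1}[J]\\
&=\int_{\S_1}(\overline J-J_+)-\int_{\S_0}(\overline J-J_-).
\end{align*}
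The last integral is $8\pi\mathcal E$, where
\[
\mathcal E=\frac1{8\pi}\int_\S\big(V(H_o-H)+2U(\bP-\Phi)\big).
\]
On $\S_1$ we have $\int\overline J=8\pi(r_1V_1^2+U_1\bQ)$. By Theorem \ref{thm-ST},
\[
\int_{\S_1}J_+=V_1\int_{\S_1}H_+\le8\pi V_1\big(r_1-\m_{ADM}(\tg)\big).
\]
Combining these with \eqref{lower}, we arrive at
\[
\mathcal E+r_1V_1(1-V_1)-U_1\bQ\ \ge\ \frac{V_1}{w_1}\cdot\frac{1-c^2}2\,r_H-C\e-C_\e\eta .
\]

Let $\eta\to0$, then $\e\to0$, and finally $r_1\to\infty$. In the last limit $V_1\to1$, $U_1\to c$, $w_1\to1$ and $r_1V_1(1-V_1)\to\bm$. Therefore $\bm+\mathcal E\ge\mathcal P_c(\bQ,r_H)$, which is \eqref{allc}.

For the reference domain we have $H=H_o$, $\Phi=\bP$ and $r_H=r_+$, so both sides of \eqref{main} vanish.
\end{proof}

\begin{remark}\label{rem-C}
There is also a version with the charge of the horizon, which extends \cite[Theorem 1.6]{CM}. Let the reference surface be as in Theorem \ref{thm-allc}. Suppose the charged domain satisfies $R\ge2|E|^2$, $\Div E\ge0$, $H>0$ and $\Phi\le\bP$. Attach the collar $\C$ of Case B with $\tau=0$, and apply Theorem \ref{thm-corners}(b) to the Brown--York mass of $\S_1$. Together with \eqref{mono}, this gives
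\[
\frac{\mathcal M(0)}{8\pi}\ge\frac{\mathcal M(1)}{8\pi}\ge V_1\,\mathcal P_c(Q(\S_H),r_H)-r_1V_1(1-V_1).
\]
Letting $r_1\to\infty$ yields, for every $c\in[0,1]$,
\[
\bm+\frac1{8\pi}\int_\S V(H_o-H)\ge\mathcal P_c(Q(\S_H),r_H).
\]
\end{remark}

\end{document}
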